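\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bq}{\mathbf{Q}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\PH}{\mathrm{P}H}

\title[Geometric construction of BPS generators]{Geometric construction of BPS generators for quivers with potential and for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

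\begin{document}

\begin{abstract}
Chen proved Hausel's conjecture that the generators of the cohomological Hall algebra of a doubled quiver are the Weyl-invariant cohomology of a generic Hamiltonian reduction. We extend this theorem to all symmetric quivers and to all symplectic representations of connected reductive groups, and we prove a version with an arbitrary potential. We also show that the quasi-projective quotient of any smooth symmetric variety with a stable point has a small alteration by a smooth variety. This realises its BPS cohomology geometrically even when there is no moment map.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a symmetric quiver and let $\gamma=(\gamma^i)\neq0$ be a dimension vector. Write $M_\gamma$ for the space of representations of dimension $\gamma$, and put $PG_\gamma=(\prod_i\mathrm{GL}_{\gamma^i})/\gm$. Varieties are complex, cohomology is rational, and functors between sheaves are derived. The component of degree $\gamma$ of the cohomological Hall algebra (CoHA) of Kontsevich and Soibelman \cite{ks} is $H^*_{PG_\gamma}(M_\gamma)\otimes\bq[x]$. Efimov \cite{e} proved that, up to a sign twist, the CoHA is free super-commutative on spaces $V^{\prim}_\gamma\otimes\bq[x]$, with each $V_\gamma^{\prim}$ finite dimensional.

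These generators make sense for any self-dual representation $E$ of a connected reductive group $L$, as shown by Hennecart \cite{h}. A cocharacter $\lambda$ of $L$ determines a parabolic subgroup $P_\lambda$, a subspace $E^{\lambda\geq0}$ and a proper map $L\times^{P_\lambda}E^{\lambda\geq0}\to E$. Let $D\subset H_L^*(E)$ be the sum of the images of the push-forwards along these maps, for $\lambda$ non-trivial. We denote by $V^{\prim}$ any graded complement of the ideal $D$. For $(L,E)=(PG_\gamma,M_\gamma)$ the push-forwards are Hall products, and we recover $V^{\prim}_\gamma$ up to a shift of degree.

When $Q$ is a double, $M_\gamma$ has a moment map $\mu$. Chen \cite{chen} proved Hausel's conjecture that restriction identifies $V_\gamma^{\prim}$ with the Weyl invariants in $H^*(\mu^{-1}(\co)/PG_\gamma)$, for a generic orbit $\co$. His proof uses the equality of dimensions that Hausel, Letellier and Rodriguez-Villegas \cite{hlv} obtained by counting points. That count extends to all symmetric quivers, with more legs \cite[\S3.2]{hlv}. Later, Franzen and Reineke \cite{fr} described the generators by Chow groups of stable moduli. For quivers with a loop at every vertex, Reineke, Rhoades and Tewari \cite{rrt} described them by hypertoric varieties.

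We first extend Chen's theorem to reductive groups. A \emph{Hamiltonian structure} on a representation $E$ of $L$ consists of the following data:
\begin{itemize}
\item a connected reductive group $G\supset L$;
\item a $G$-invariant symplectic form on $Z=G\times^LE$, with a moment map $\nu:Z\to\kg^*\cong\kg$;
\item an action of $\gm$ on $Z$, commuting with $G$, for which $\nu$ has positive weight and $\bc[Z]^G$ is generated by elements of positive weight.
\end{itemize}
Such a representation is self-dual, because $E\oplus\kg/\kl$ is symplectic and $\kg/\kl$ is self-dual.

Every symplectic representation has a Hamiltonian structure, with $G=L$. More generally, so does
\[
E=S\oplus(\kg/\kl)^*
\]
for any $G\supset L$ and any symplectic $L$-module $S$. Indeed, let $\mu$ be the quadratic moment map of $S$, and split $\kg^*=\kl^*\oplus(\kg/\kl)^*$ equivariantly. Then $Z$ is the Hamiltonian reduction of $T^*G\times S$ by $L$, and $\nu[g,s,y]=g\cdot(\mu(s)+y)$. We let $\gm$ act with weight $1$ on $s$ and weight $2$ on $y$.

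This covers all symmetric quivers. Let $J$ be the set of vertices in the support of $\gamma$ that carry an odd number of loops. Removing one loop at each of them leaves a doubled quiver on the support. So we may take
\begin{equation}\label{quivergroup}
G=PG_\gamma\times\prod_{i\in J}(\mathrm{PGL}_{\gamma^i}\times\gm),
\end{equation}
where $L=PG_\gamma$ is embedded by the identity and by its projections to the groups $\mathrm{PGL}_{\gamma^i}$.

Let $\kt$ be a Cartan subalgebra of $\kg$, with Weyl group $W$. A regular element $t\in\kt$, with orbit $\co$, is \emph{generic} if every point of $\nu^{-1}(\co)$ has finite stabiliser. This says that $t$ is a regular value of $\nu$, so there is a $W$-stable dense open set $\kt^{\gen}$ of generic elements. Fix one, take $t\in\kt^{\gen}$, and put
\[
U=E\cap\nu^{-1}(G\cdot\kt^{\gen}),\qquad F=\nu^{-1}(\co)/G.
\]
We will see that $U/L\to\kt^{\gen}/W$ is a fibre bundle with fibre $F$, and that its monodromy factors through $W$. The \emph{pure part} $\PH^n$ of a variety with quotient singularities is the weight $n$ subspace of $H^n$.

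\begin{thm}\label{main}
Let $E$ be a representation with a Hamiltonian structure and a stable point. Then $\PH^*(U/L)=H^*(F)^W$. The restriction $H_L^*(E)\to H^*(U/L)$ has image $\PH^*(U/L)$ and kernel $D$. In particular, it induces isomorphisms
\[
V^{\prim}\cong H_L^*(E)/D\cong H^*(F)^W,
\]
of which the second is an isomorphism of graded rings.
\end{thm}

Here a point is stable if its orbit is closed and its stabiliser is finite. Without such a point $V^{\prim}=0$, by \cite{hk}. For a doubled quiver, theorem \ref{main} is the main theorem of \cite{chen}. Our proof does not count points.

The existence of generators is now known much more widely. After Meinhardt and Reineke \cite{mr}, Davison and Meinhardt \cite{dm} treated quivers with potential and generic stability. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{bdikp}, and then Hennecart and Kinjo \cite{hk}, treated symmetric stacks. Our second result is set in the following part of their framework.

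Let a connected reductive group $G$ act on a smooth connected variety $Z$, with a quasi-projective good quotient $\cm$. Call $Z$ \emph{symmetric} if $T_zZ$ is a self-dual $A$-module whenever a torus $A\subset G$ fixes $z$. Hamiltonian varieties and self-dual representations are symmetric. So are the varieties that define the moduli of semistable bundles on a curve, or of representations of any quiver with generic stability.

Assume that $Z$ is symmetric and has a stable point. Put $d=\dim Z-\dim G$ and let $p:[Z/G]\to\cm$ be the natural map. Then $p_*\bq[d]$ is the sum of its shifted perverse cohomology sheaves. The lowest of them is in degree $0$ and equals $\IC_\cm$; see \cite[\S2.2]{hk}. For a regular function $f$ on $\cm$, with perverse vanishing cycle functor $\phi_f$, we therefore have an inclusion
\[
\BPS(f):=H^*(\cm,\phi_f\IC_\cm)\ \subset\ H^*(\cm,\phi_fp_*\bq[d]).
\]
The right side is the vanishing cycle cohomology of $[Z/G]$, by \cite{dm,kinjo}. For a quiver with potential and generic stability, the spaces $\BPS(f)\otimes\bq[x]$ are the Poincar\'e--Birkhoff--Witt generators of the CoHA \cite{dm}.

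Let $X\to[Z/G]$ be a morphism from a smooth separated Deligne--Mumford stack of pure dimension $d$. In statements about cohomology and fibres we identify $X$ with its coarse space. We call $X$ a \emph{small alteration} if the induced map $\pi:X\to\cm$ is projective and surjective, and
\begin{equation}\label{small}
\dim\{m\in\cm:\dim\pi^{-1}(m)\geq k\}<d-2k\qquad\text{for all }k\geq1,
\end{equation}
where $\dim\emptyset=-\infty$. Then $\pi$ is a finite covering over a dense open set, and $\pi_*\bq[d]$ is the intermediate extension of the resulting local system. Hence averaging over the sheets extends uniquely to an idempotent $e$ of $\pi_*\bq[d]$. It acts on
\[
H^*(X,f):=H^*(X,\phi_{f\circ\pi}\bq[d])=H^*(\cm,\phi_f\pi_*\bq[d]),
\]
and we denote its image by $H^*(X,f)^{\mathrm{inv}}$.

Finally, let $\cb$ be the variety of Borel subalgebras of $\kg$. For an equivariant morphism $\nu:Z\to\kg$, put
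\[
\widetilde Z=\{(z,\kb')\in Z\times\cb:\nu(z)\in\kb'\},\qquad X_\nu=[\widetilde Z^{ss}/G].
\]
Semistability is taken with respect to a generic ample line bundle on $\cb$, as in lemma \ref{stability}.

\begin{thm}\label{potential}
Let $Z$ be symmetric with a stable point, and let $f$ be any regular function on $\cm$.
\begin{enumerate}
\item There is a small alteration which is a smooth quasi-projective variety. For every small alteration $X$, restriction gives an isomorphism
\[
\BPS(f)\cong H^*(X,f)^{\mathrm{inv}}.
\]
\item If $\nu$ is a moment map or an equivariant submersion, then $X_\nu$ is a small alteration. The group $W$ acts on $\pi_*\bq[d]$ with invariants $\IC_\cm$, and restriction gives an isomorphism
\[
\BPS(f)\cong H^*(X_\nu,f)^W.
\]
\item Part \textup{(2)} applies to every symmetric quiver, with any potential and any stability condition for which stable representations of dimension $\gamma$ exist. In this case $X_\nu$ is a smooth variety.
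\end{enumerate}
\end{thm}

For doubled quivers, the family $X_\nu$ and its smallness come from Dobrovolska, Ginzburg and Travkin \cite{dgt}, and part (2) at stability zero follows readily from their work. Davison and Hennecart \cite{dh} use the same family to study the sign component. For indivisible dimension vectors, small resolutions of quiver moduli were constructed by Reineke \cite{r}. Part (1) needs no indivisibility, and applies for instance to semistable bundles of any rank and degree on a curve of genus at least two.

\section{Proof of the main theorems}

Fix $T\subset B\subset G$, with $\kb=\kt\oplus\kn$, and put $b=\dim\cb$ and $r=\dim\kt$. For $m\in\cm$, let $Z_m$ be the fibre of $Z\to\cm$, and put $\delta(m)=\dim Z_m-\dim G$. The following estimate is a form of the virtual smallness used in \cite{mr,bdikp}. It does not require a stable point.

\begin{lem}\label{fibres}
If $Z$ is symmetric, then $\dim\{m:\delta(m)\geq k\}<d-2k$ for all $k\geq1$.
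\end{lem}

\begin{proof}
Let $Gz$ be the closed orbit in $Z_m$, let $R$ be the stabiliser of $z$, and let $N=T_zZ/\kg z$, with nullcone $N_0$. By Luna's slice theorem \cite{luna}, we have $Z_m\cong G\times^RN_0$, and the Luna stratum through $m$ is smooth of dimension $\dim N^R$. Thus
\[
d=\dim N-\dim R,\qquad \delta(m)=\dim N_0-\dim R.
\]
If $R$ is finite, then $\delta(m)=0$.

Otherwise, let $A\neq1$ be a maximal torus of $R$. The $A$-module $N$ is self-dual, since $T_zZ$, $\kg$ and $\operatorname{Lie}R$ are. By the Hilbert--Mumford criterion, $N_0$ is a finite union of sets $R\cdot N^{\lambda>0}$, with $\lambda$ a generic cocharacter of $A$. Each $N^{\lambda>0}$ has dimension $\frac12(\dim N-\dim N^A)$ and is stable under a Borel subgroup of $R^\circ$. Hence
\[
2\dim N_0\leq\dim N-\dim N^A+\dim R-\dim A,
\]
and so $2\delta(m)\leq d-\dim N^A-\dim A<d-\dim N^R$. Therefore each of the finitely many strata that meet $\{\delta\geq k\}$ has dimension less than $d-2k$.
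\end{proof}

Only finitely many subtori of $T$ have the form $T_z^\circ$ with $z\in Z$. Choose a character $\theta$ of $T$ which is non-trivial on each non-trivial one, and whose line bundle $\co(\theta)$ on $\cb$ is ample. Let $Y$ be the GIT quotient of $Z\times\cb$ for $\co(\theta)$, formed relative to $\cm$. It is projective over $\cm$. From now on $Z$ has a stable point.

\begin{lem}\label{stability}
Every semistable point of $Z\times\cb$ is stable. If $z\in Z$ is stable, then all points of $\{z\}\times\cb$ are semistable. The fibres of $Y\to\cm$ satisfy $b\leq\dim Y_m\leq b+\delta(m)$.
\end{lem}

\begin{proof}
An orbit that is closed in the semistable locus has reductive stabiliser. If this stabiliser is infinite, it contains a non-trivial torus, so the orbit contains a point $(z,\kb)$ with $T_z^\circ\neq1$. This torus acts non-trivially on the fibre of $\co(\theta)$. All invariant sections of positive powers of $\co(\theta)$ then vanish at the point, a contradiction. So the closed orbits have dimension $\dim G$. It follows that all semistable orbits are closed in the semistable locus and have finite stabilisers.

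If $z$ is stable, the invariant sections on the closed subvariety $Gz\times\cb$ are the $G_z$-invariant sections on $\cb$. They have no common zero, as $G_z$ is finite. By reductivity they extend over an affine neighbourhood of the image of $z$ in $\cm$. This proves the second assertion.

Consequently $Y$ is irreducible of dimension $d+b$ and surjects onto $\cm$, which gives the lower bound. The upper bound holds because $Y_m$ is the geometric quotient of an open subset of $Z_m\times\cb$ with finite stabilisers.
\end{proof}

We now cut $Y$ by hypersurfaces. The use of sections to lower the defect of a map comes from de Cataldo and Migliorini \cite{dcm}. The use of high degree to control all fibres at once comes from Kresch and Vistoli \cite{kv}.

\begin{proof}[Proof of theorem \ref{potential}\,\textup{(1)}]
Embed $Y$ in a projective space. Let $Y'\subset Y$ be a closed subset whose fibres over $\cm$ all have positive dimension. Consider the pairs $(m,h)$, with $h$ a form of degree $d+1$, such that
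\[
\dim(Y'_m\cap\{h=0\})=\dim Y'_m.
\]
They form a constructible set. For fixed $m$, the form $h$ must vanish on one of the finitely many components of $Y'_m$ of maximal dimension. This imposes at least $d+2$ linear conditions, since any $d+2$ distinct points impose independent conditions. As $\dim\cm=d$, a general $h$ belongs to no such pair. It therefore lowers the dimension of every fibre by exactly one.

By lemma \ref{stability} we can do this $b$ times, starting from $Y$. By Bertini's theorem, the inverse image in $(Z\times\cb)^{ss}$ of the resulting intersection is smooth of codimension $b$. Its quotient by $G$ is a smooth separated Deligne--Mumford stack $X'$ of pure dimension $d$. The fibre of $X'$ over $m$ is non-empty, of dimension $\dim Y_m-b\leq\delta(m)$. So $X'$ is a small alteration, by lemma \ref{fibres}.

By \cite{kv}, a smooth separated Deligne--Mumford quotient stack with quasi-projective coarse space has a finite flat cover by a smooth quasi-projective scheme. Such a cover of $X'$ still satisfies (\ref{small}), and hence each of its components surjects onto $\cm$. Any component is the required variety.

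Now let $X$ be any small alteration, and consider the composition
\[
\IC_\cm\longrightarrow p_*\bq[d]\longrightarrow\pi_*\bq[d].
\]
Over a dense open set it is the inclusion of the constant functions on the sheets, which is an isomorphism onto the image of $e$. Its source and target are intermediate extensions, so the same is true over all of $\cm$. It remains to apply $H^*(\cm,\phi_f(-))$.
\end{proof}

Suppose next that $\nu$ is a moment map or an equivariant submersion. In both cases
\begin{equation}\label{transverse}
(\operatorname{im}d\nu_z)^\perp\subset\kg_z\qquad\text{for all }z\in Z.
\end{equation}
Since $\widetilde Z=G\times^B\nu^{-1}(\kb)$, the projection $\kb\to\kb/\kn=\kt$ defines an invariant map $\tau:\widetilde Z\to\kt$. Write $X=X_\nu$, and let $X_t$ be the fibre of $\tau:X\to\kt$ over $t$. The coarse space of $X$ is closed in $Y$, so $\pi:X\to\cm$ is projective.

\begin{lem}\label{smooth}
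The morphism $\tau:X\to\kt$ is smooth of relative dimension $d-r$.
\end{lem}

\begin{proof}
Let $(z,\kb)\in\widetilde Z^{ss}$. A linear form on $\kg/\kn$ is an element of $\kn^\perp=\kb$. If it vanishes on the image of $d\nu_z$, it lies in $\kg_z\cap\kb$ by (\ref{transverse}), and this intersection is zero by lemma \ref{stability}. Thus $Z\to\kg/\kn$ is smooth at $z$, and so is its base change $\nu^{-1}(\kb)\to\kt$. After dividing by $B$, the relative dimension is $\dim Z-2\dim B=d-r$.
\end{proof}

In particular, the coarse space of $X$ is locally, in the analytic topology, the product of an open subset of $X_t$ with an open subset of $\kt$. To see this, take an orbifold chart and complete the invariant functions $\tau$ to coordinates in which the finite stabiliser acts linearly.

\begin{lem}\label{smallness}
The map $\pi:X\to\cm$ satisfies \textup{(\ref{small})}.
\end{lem}

\begin{proof}
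For $k\geq1$, let $C_k\subset\cm\times\kt$ be the locus over which the fibre of the proper map $(\pi,\tau)$ has dimension at least $k$. Let $C_{k,t}$ be its fibre over $t$.

By (\ref{transverse}), $\nu$ is a submersion at the stable points, so the invariant map $Z\to\kt/W$ is dominant. There is thus a dense open set $\kt^\circ\subset\kt$ of regular elements $t$ such that this map is smooth along its fibre $Z^{(t)}$ over the class of $t$. The normal bundle of $Z^{(t)}$ is equivariantly trivial, so the components of $Z^{(t)}$ are symmetric, of dimension $\dim Z-r$. Since $t$ is regular, the fibre of $\widetilde Z$ over $t$ projects isomorphically onto $Z^{(t)}$. Hence $X_t$ is open in $[Z^{(t)}/G]$, and lemma \ref{fibres} gives
\begin{equation}\label{generalfibre}
\dim C_{k,t}<d-r-2k\qquad(t\in\kt^\circ).
\end{equation}

We reach the other fibres by nearby cycles, a standard device of Springer theory. Let $t\in\kt$, and choose a line $\ell$ through $t$ that meets $\kt^\circ$. The coarse space of $\tau^{-1}(\ell)$ is a rational homology manifold of dimension $d-r+1$. By (\ref{generalfibre}), its map to $\cm\times\ell$ is semismall over $\ell\cap\kt^\circ$. So the direct image of $\bq[d-r+1]$ is perverse there.

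Nearby cycles, shifted by $-1$, preserve perversity and commute with proper direct images. By the local product structure, the nearby cycles of the constant sheaf on $\tau^{-1}(\ell)$ at $t$ are the constant sheaf on $X_t$. Therefore $(\pi|_{X_t})_*\bq[d-r]$ is perverse. A projective fibre of dimension $j$ has $H^{2j}\neq0$, so the support condition gives
\begin{equation}\label{specialfibre}
\dim C_{k,t}\leq d-r-2k\qquad(t\in\kt).
\end{equation}

As $\dim(\kt\setminus\kt^\circ)<r$, the bounds (\ref{generalfibre}) and (\ref{specialfibre}) imply $\dim C_k<d-2k$. On a fibre of $\pi$, the values of $\tau$ lie in one $W$-orbit. So the locus in (\ref{small}) is the image of $C_k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{potential}\,\textup{(2)} and \textup{(3)}]
Let $\cm^\circ\subset\cm$ be the set of stable orbits on which $\nu$ is regular semisimple. It is open, and it is non-empty because $\nu$ is a submersion at the stable points. Over $\cm^\circ$, the map $\widetilde Z\to Z$ is a $G$-equivariant $W$-torsor, and all its points are semistable by lemma \ref{stability}. Thus $W$ acts on $\pi^{-1}(\cm^\circ)$ with quotient $\cm^\circ$.

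It follows that $\pi$ is surjective, so $X$ is a small alteration by lemmas \ref{smooth} and \ref{smallness}. The action of $W$ extends uniquely to the intermediate extension $\pi_*\bq[d]$, and $e=|W|^{-1}\sum_{w\in W}w$. Now (2) follows from (1) and its proof.

For (3), take $G$ as in (\ref{quivergroup}) and $Z=G\times^{PG_\gamma}M_\gamma^{ss}$. This is an open subset of a Hamiltonian variety, and $[Z/G]=[M_\gamma^{ss}/PG_\gamma]$. A point of $X_\nu$ is a representation together with complete flags in the spaces at its vertices. Its stabiliser is the group of units of the algebra of flag-preserving endomorphisms, modulo scalars. This group is connected and finite, hence trivial.
\end{proof}

We turn to theorem \ref{main}. Let $Z=G\times^LE$ carry a Hamiltonian structure, so that $[Z/G]=[E/L]$, and keep $X=X_\nu$. For quiver varieties, the constancy of cohomology and the purity in the next lemma go back to \cite{cbv} and Nakajima's appendix to it. We give a proof that allows finite stabilisers.

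\begin{lem}\label{bundle}
The map $\tau:X\to\kt$ is a topologically trivial fibre bundle, and $H^*(X)$ is pure.
\end{lem}

\begin{proof}
The group $\gm$ acts on $X$, and $\tau$ has some weight $w>0$. Choose functions $g_1,\dots,g_n\in\bc[\cm]$ of a common weight $a>0$ whose only common zero is the vertex $0\in\cm$. Then $\rho=\sum|g_i|^2$ is a proper smooth function on the orbifold $X$.

Along $\{\tau=0,\ \rho=1\}$, the vector field generating the action of $\mathbf R_{>0}$ is killed by $d\tau$ and not by $d\rho$. So $(\tau,\rho)$ is a submersion there, by lemma \ref{smooth}. As $\{\rho=1\}$ is compact, there is $\epsilon>0$ such that the critical points of $(\tau,\rho)$ on it satisfy $|\tau|\geq\epsilon$. By homogeneity, all critical points satisfy $|\tau|\geq\epsilon\rho^{w/(2a)}$.

Over any ball in $\kt$, the map $(\tau,\rho)$ is therefore a submersion wherever $\rho$ is large. By a partition of unity, the constant vector fields on the ball lift to orbifold vector fields that preserve $\rho$ where $\rho$ is large. Since $\rho$ is proper, their flows exist as long as they stay over the ball, and they trivialise $\tau$ there. A bundle over the contractible space $\kt$ is trivial.

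Finally, $\gm$ contracts $\cm$ to $0$, and $\pi$ is proper and equivariant. Hence restriction gives $H^n(X)\cong H^n(\pi^{-1}(0))$. The left side has weights at least $n$, because $X$ has quotient singularities. The right side has weights at most $n$, because $\pi^{-1}(0)$ is projective \cite{deligne}.
\end{proof}

For $t\in\kt^{\gen}$, all stabilisers on the closed set $\nu^{-1}(\co)$ are finite, so all its points are stable. Hence $U/L$ is open in $\cm^\circ$. Its inverse image in $X$ is
\[
X^{\gen}=\tau^{-1}(\kt^{\gen})=(U/L)\times_{\kt^{\gen}/W}\kt^{\gen},
\]
and $X_t=F$. By lemma \ref{bundle}, the map $U/L\to\kt^{\gen}/W$ is a fibre bundle that becomes trivial over $\kt^{\gen}$. Its monodromy thus factors through $W$.

\begin{lem}\label{purepart}
Restriction gives $W$-equivariant isomorphisms
\[
H^*(X)\cong\PH^*(X^{\gen})\cong H^*(F).
\]
Consequently $H^*(X)^W\cong\PH^*(U/L)\cong H^*(F)^W$.
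\end{lem}

\begin{proof}
By lemma \ref{bundle}, $H^*(X)\to H^*(F)$ is an isomorphism. The Leray--Hirsch theorem then gives an isomorphism of mixed Hodge structures
\[
H^*(\kt^{\gen})\otimes H^*(X)\cong H^*(X^{\gen}).
\]
The pure part of the cohomology of a smooth variety is the image of the cohomology of any smooth compactification \cite{deligne}. For $\kt^{\gen}\subset\kt\subset\mathbf P^r$ this image is $H^0$. Since $H^*(X)$ is pure, we obtain the two isomorphisms.

The action of $W$ on $\pi_*\bq$ extends the action by deck transformations over $U/L$, so the first isomorphism is equivariant. The second is equivariant by the definition of monodromy. The last assertion follows from $H^*(U/L)=H^*(X^{\gen})^W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The first assertion is contained in lemma \ref{purepart}. Let $I\subset H_L^*(E)$ be the intersection cohomology of $\cm$, embedded by $\IC_\cm\to p_*\bq[d]$. The BPS decomposition theorem \cite[Theorem 2.3]{hk} writes $H_L^*(E)$ as the direct sum of $I$ and of subspaces induced from non-trivial cocharacters. We need only its consequence
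\[
H_L^*(E)=I+D.
\]

By theorem \ref{potential}\,(2) with $f=0$, restriction maps $I$ isomorphically onto $H^*(X)^W$. By lemma \ref{purepart}, it maps $I$ isomorphically onto $\PH^*(U/L)$.

On the other hand, a class induced from a non-trivial cocharacter $\lambda$ is supported on the closed set $L\cdot E^{\lambda\geq0}$. This set contains no stable point, so it misses $U$. Hence $D$ restricts to zero on $U/L$, as in \cite[Lemma 2.1]{chen}. The image of restriction is therefore $\PH^*(U/L)$, and its kernel is exactly $D$.
\end{proof}

We end with a comment on the range of the Weyl group statements. For any symmetric $Z$, the projection $Z\times\kg\to\kg$ is a submersion. Let $q$ be a non-degenerate invariant quadratic form on $\kg$. By the Thom--Sebastiani theorem, replacing $(Z,f)$ by $(Z\times\kg,f+q)$ leaves the vanishing cycle sheaf on the stack unchanged. It therefore leaves $\BPS(f)$ unchanged, since $\phi_f\IC_\cm$ is the zeroth perverse cohomology of the direct image of that sheaf. So theorem \ref{potential}\,(2) applies to every symmetric $Z$ with a stable point after this stabilisation. Without stabilising, we prove only part (1) in general. We do not know whether the small alteration can always be chosen generically Galois.

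\end{document}
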